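# Sinaĭ's condition in terms of the Lévy triplet, and a converse to the two arcsine laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivero proved that the ladder height exponent of a Lévy process varies regularly if and only if the process satisfies Sinaĭ's condition, which involves all its marginal laws. We give an explicit necessary and sufficient condition on the Lévy triplet. It covers every index β∈[0,1], at zero and at infinity, with no moment, symmetry or regularity assumption, and it applies to random walks. We also prove that Sinaĭ's condition with β>0 and Spitzer's condition together force attraction to a strictly stable law.

## 1. Introduction

Let ξ be a real Lévy process with $\mathbf E e^{i\theta\xi_t}=e^{-t\Psi(\theta)}$, where

$$\Psi(\theta)=-ia\theta+\tfrac12\sigma^2\theta^2+\int\big(1-e^{i\theta x}+i\theta x1_{|x|\le1}\big)\Pi(dx).$$

Let $\varphi$ and $\hat\varphi$ be the Laplace exponents of its ascending and descending ladder height processes.

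Fix $\omega\in\{0,\infty\}$. All asymptotic relations in $r$ are for $r\to\omega$. **We assume throughout that ξ is not identically zero and, if ω=0, that it is not compound Poisson.** In the excluded cases Sinaĭ's condition holds trivially with index 0.

*Sinaĭ's condition* with index $\beta\in[0,1]$ is

$$\int_0^\infty \mathbf P(r<\xi_t\le\lambda r)\frac{dt}t\longrightarrow\beta\log\lambda\qquad\text{for all }\lambda>1.\tag{$S_\beta$}$$

*Spitzer's condition* with index $\rho\in[0,1]$ is $t^{-1}\int_0^t\mathbf P(\xi_s>0)\,ds\to\rho$ as $t\to\omega$. These conditions govern the arcsine laws in space and in time, respectively.

Random walks are included. Take ω=∞ and run the walk with a unit-rate Poisson clock. The integral in $(S_\beta)$ then equals $\sum_n n^{-1}\mathbf P(r<S_n\le\lambda r)$. Spitzer's condition and attraction to a strictly stable law are unaffected by this time change.

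### 1.1 Known results

Our starting point is the main theorem of Rivero [14]. For random walks it is due to Greenwood, Omey and Teugels [9].

**Theorem R.** *$(S_\beta)$ holds if and only if $\varphi(\lambda/r)/\varphi(1/r)\to\lambda^\beta$ for all $\lambda>0$.*

As Rivero points out, one usually knows only the triplet, so a condition on the triplet is wanted. To my knowledge, the available results are as follows.

* Attraction without centering to a strictly stable law with index α and positivity parameter ρ implies $(S_{\alpha\rho})$ (Rogozin [15], Rivero [14]).
* Rivero [14] gives tail criteria when the descending ladder height process has finite mean, is killed, has a drift, or has finite Lévy measure.
* $(S_1)$ is relative stability of the ladder height. Equivalently, $\xi_{T_r}/r\to1$ in probability, where $T_r$ is the first passage time above $r$. Integral tests exist for the stronger properties of finite mean ladder height (Chow [2]; see also [6, 10]) and upward creeping (Vigon [19]). For $(S_1)$ itself, Uchiyama [18] gives sufficient conditions for walks. He shows that they are necessary when the walk is attracted to a stable law and satisfies Spitzer's condition.
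* In the converse direction, Doney and Greenwood [5] and Doney [4] prove that a walk is attracted without centering to a stable law if its first ladder epoch and height are *jointly* in a bivariate domain of attraction. Spitzer's condition is known to imply stable attraction in certain cases where one tail is negligible (Emery [7], Doney [3], Uchiyama [18, Theorem 8 and Corollary 9]).

### 1.2 New results

Write $y_\pm=\max(\pm y,0)$, $\overline\Pi^+(r)=\Pi(r,\infty)$ and $\overline\Pi^-(r)=\Pi(-\infty,-r)$. Put

$$\nu(r)=a+\int x(1_{|x|\le r}-1_{|x|\le1})\,\Pi(dx),\qquad V(r)=\sigma^2+\int_{|x|\le r}x^2\,\Pi(dx),$$

$$A(r)=\nu(r)+r\big(\overline\Pi^+(r)-\overline\Pi^-(r)\big),\qquad U(r)=V(r)+r^2\big(\overline\Pi^+(r)+\overline\Pi^-(r)\big),$$

$$B(r)=\nu(r)+\frac{V(r)}r,\qquad h(r)=\frac{|A(r)|}r+\frac{U(r)}{r^2}.$$

The function $h$ is a version of Pruitt's function [13]. For $0<\beta<1$ let

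$$w_\beta(x)=\frac{1-(1-x)_+^\beta}{x},\qquad w_\beta(0)=\beta,\qquad c_\beta=\frac{\beta(1-\beta)}2,$$

and define

$$D_\beta(r)=c_\beta\Big(\frac{\nu(r)}r+\frac{2-\beta}3\,\frac{\sigma^2}{r^2}\Big)+\int\Big(w_\beta\big(\tfrac xr\big)-\beta-c_\beta\frac xr1_{|x|\le r}\Big)\Pi(dx).$$

Note that $D_\beta$ is linear in the triplet.

**Theorem 1.**

1. *For $0<\beta<1$,*
$$(S_\beta)\iff D_\beta(r)=o\big(\overline\Pi^+(r)\big)\iff D_\beta(r)=o(h(r)).$$
*In this case $\overline\Pi^+(r)\asymp h(r)$.*
2. *$(S_1)$ holds if and only if $\overline\Pi^+(r)+A(r)_-/r=o(h(r))$.*
3. *$(S_0)$ holds if and only if $\Pi(r,2r]+B(r)_+/r=o(h(r))$.*

**Theorem 2.** *Assume $(S_\beta)$ with $0<\beta\le1$. The following are equivalent.*

* *(a) Spitzer's condition holds for some $\rho\in[0,1]$.*
* *(b) $-\xi$ satisfies $(S_{\hat\beta})$ for some $\hat\beta\in[0,1]$.*
* *(c) For some $r(t)>0$, $\xi_t/r(t)$ converges in law, as $t\to\omega$, to a nonzero strictly stable variable. (A nonzero constant counts as strictly 1-stable.)*

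*If $\beta<1$, they are also equivalent to:*

* *(d) $\overline\Pi^+$ is regularly varying at ω.*

*When these conditions hold, the stable index is $\alpha=\beta+\hat\beta$, we have $\rho=\beta/\alpha$, and the index in (d) is $-\alpha$.*

For example, suppose that the first ladder epoch and the first ladder height of a walk have regularly varying tails, with indices $-\rho$ and $-\beta$ in $(-1,0)$. Then the walk is attracted to a strictly stable law of index $\beta/\rho$. The assumption on the joint law in [4, 5] is therefore unnecessary.

**Corollary 3.** *If two independent Lévy processes satisfy the standing assumption and $(S_\beta)$ with the same $\beta\in[0,1]$, then so does their sum.*

**Corollary 4.** *Let a random walk have step $X$ with $\mathbf P(|X|>x)\asymp x^{-\alpha}$ as $x\to\infty$, and let $0<\beta<\alpha<1$. Put $F_\pm(x)=\mathbf P(\pm X>x)$. Then $(S_\beta)$ holds if and only if*

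$$F_+(r)\sim\mathcal SF_-(r),\qquad\text{where }\ \mathcal SF(r)=\frac{\sin\pi\beta}\pi\int_0^\infty\frac{y^\beta}{1+y}F(ry)\,dy .$$

In particular, $(S_\beta)$ can hold for a walk that is in no stable domain of attraction and fails Spitzer's condition. Section 7 gives an example.

**Method.** Rogozin [15] passed to a stable scaling limit. We use all subsequential scaling limits instead. For β>0, we show that $(S_\beta)$ holds exactly when each of them has ladder exponent proportional to $\lambda^\beta$. For β<1 that property is a linear condition on the generator. This step is motivated by Silverstein's theorem [17] that the renewal density is harmonic on a half-line, although we do not use that theorem.

## 2. Tangents

Let $\overline{\mathbb R}=[-\infty,\infty]$ and $\tau(x)=\max(-1,\min(x,1))$. Let $\mathcal T$ be the space of continuous real functions on $\overline{\mathbb R}$ that are $C^2$ near 0. For $f\in\mathcal T$, the function

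$$f^\sharp(x)=\frac{f(x)-f(0)-f'(0)\tau(x)}{\tau(x)^2},\qquad f^\sharp(0)=\tfrac12f''(0),$$

is continuous on $\overline{\mathbb R}$. A *generator* is a functional

$$Lf=\gamma f'(0)+\int f^\sharp\,dM,\qquad f\in\mathcal T,$$

where $\gamma\in\mathbb R$ and $M$ is a finite positive measure on $\overline{\mathbb R}$. Set

$$\|L\|=|\gamma|+M(\overline{\mathbb R})=|L\tau|+L\tau^2,\qquad k_L=M\{-\infty,\infty\},$$

and let $\Pi_L=\tau^{-2}M$ on $\overline{\mathbb R}\setminus\{0\}$.

Call $L$ *conservative* if $k_L=0$. The conservative generators are the infinitesimal generators of Lévy processes, evaluated at the origin, with $M=\sigma^2\delta_0+\tau^2\Pi$. In general,

$$Lf=L^Yf+\sum_\pm M\{\pm\infty\}\big(f(\pm\infty)-f(0)\big),$$

where $L^Y$ is the generator of a Lévy process $Y$. We call $Y$ the *finite part* of $L$.

Put $\Psi_L=k_L+\Psi_Y$. If $L\ne0$, the zero set of $\Psi_L$ is empty or a proper closed subgroup of $\mathbb R$, so it is Lebesgue null. If $f(x)=\int e^{i\theta x}u(\theta)d\theta$ is real and $\int(1+\theta^2)|u|<\infty$, Fubini's theorem gives

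$$Lf=-\int\Psi_L(\theta)u(\theta)\,d\theta.\tag{1}$$

For conservative $L$ there is an absolute constant $C$ such that

$$|\Psi_L(\theta)|\le C\|L\|(1+\theta^2),\qquad \|L\|\le C\sup_{|\theta|\le1}|\Psi_L(\theta)|.\tag{2}$$

The first bound is immediate. The second follows from $M(\mathbb R)\le C\int_0^1\operatorname{Re}\Psi_L$ and $|\gamma|\le|\operatorname{Im}\Psi_L(1)|+CM(\mathbb R)$.

The dilation $L_sf=L[f(\cdot/s)]$ is again a generator. For $s\ge1$, both $\tau(\cdot/s)^\sharp$ and $(\tau(\cdot/s)^2)^\sharp$ are bounded by 1. Hence

$$\|L_s\|\le2\|L\|\qquad(s\ge1).\tag{3}$$

Write $L^n\to L$ if $\gamma_n\to\gamma$ and $M_n\to M$ weakly on $\overline{\mathbb R}$. Then $L^nf\to Lf$ for every $f\in\mathcal T$. The set $\{\|L\|=1\}$ is sequentially compact. If all $L^n$ and $L$ are conservative, then $M_n\to M$ weakly on $\mathbb R$, so $\Psi_{L^n}\to\Psi_L$ pointwise.

Let $\mathcal L$ be the generator of ξ. Direct computation gives

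$$\mathcal L_r\tau=A(r)/r,\qquad\|\mathcal L_r\|=h(r),\qquad\mathcal L_rw_\beta=D_\beta(r).$$

By (2), $h(r)\asymp\sup_{|\theta|\le1/r}|\Psi(\theta)|$. Since Ψ is bounded only for compound Poisson processes,

$$1/h(r)\to\omega.\tag{4}$$

A *tangent* of ξ is a limit $L$ of $L^n=\mathcal L_{r_n}/h(r_n)$ with $r_n\to\omega$. Tangents have norm 1, and every sequence $r_n\to\omega$ has a subsequence that produces one. The generator $L^n$ belongs to the process

$$\xi^n_t=\xi_{t/h(r_n)}/r_n,$$

whose exponent and Lévy measure we denote by $\Psi_n$ and $\Pi_n$.

**Lemma 5.** *Let $f\in\mathcal T$.*

1. *$(\mathcal L_rf)_+=o(h(r))$ if and only if $L_sf\le0$ for all tangents $L$ and all $s>0$. Consequently, $\mathcal L_rf=o(h(r))$ if and only if $L_sf=0$ for all such $L$ and $s$.*
2. *$\overline\Pi^+(r)=o(h(r))$ if and only if $\Pi_L(0,\infty]=0$ for all tangents.*
3. *$\Pi(r,2r]=o(h(r))$ if and only if $\Pi_L(0,\infty)=0$ for all tangents.*

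*Proof.* Along a sequence producing $L$, we have $\mathcal L_{sr_n}f/h(r_n)\to L_sf$ and $h(sr_n)/h(r_n)\to\|L_s\|<\infty$. This proves "only if" in part 1. For "if", use compactness and $s=1$.

Part 3 follows in the same way from the portmanteau inequalities

$$\Pi_L(s,2s)\le\liminf\Pi_n(s,2s],\qquad\limsup\Pi_n(1,2]\le\Pi_L[1,2].$$

For part 2, use the sets $(s,\infty]$ and $[1,\infty]$ instead. ∎

## 3. The Wiener–Hopf factors

We use the following standard facts about Bernstein functions [16, Chapter 3]. Pointwise limits of Bernstein functions on $(0,\infty)$ are Bernstein. A Bernstein function $f$ extends holomorphically to $\operatorname{Re}z>0$ and continuously to $\operatorname{Re}z\ge0$. It satisfies

$$\operatorname{Re}f(z)\ge f(\operatorname{Re}z),\qquad|\arg f(z)|\le|\arg z|,\qquad|f(z)|\le Cf(1)(1+|z|).\tag{5}$$

We call $f$ *normalised* if $f(1)=1$.

The Wiener–Hopf factorisation of a Lévy process states that

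$$q+\Psi(\theta)=\kappa(q,-i\theta)\,\hat\kappa(q,i\theta),\qquad q\ge0.\tag{6}$$

See [1, Chapter VI], or [8, Chapter XVIII] for the compound Poisson case. The suitably normalised bivariate ladder exponents $\kappa,\hat\kappa$ are jointly continuous on $[0,\infty)\times\{\operatorname{Re}z\ge0\}$ and are Bernstein functions of the second variable. We have $\varphi=\kappa(0,\cdot)$ and $\hat\varphi=\hat\kappa(0,\cdot)$. For $q>0$, $1/\hat\kappa(q,\cdot)$ is the Laplace transform of a finite measure on $[0,\infty)$. For the zero process we take $\kappa=\hat\kappa=\sqrt q$.

Thus every nonzero Lévy exponent has a representation

$$\Psi(\theta)=c\,f(-i\theta)\,g(i\theta),\qquad c>0,\quad f,g\text{ normalised Bernstein functions}.\tag{7}$$

**Lemma 6.**

1. *The representation (7) is unique. If nonzero Lévy exponents converge pointwise to a nonzero Lévy exponent, then the corresponding $c$, $f(\lambda)$ and $g(\lambda)$, for $\lambda>0$, converge to those of the limit.*
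2. *Let $X$ be a Lévy process whose generator has norm 1. Then, with an absolute constant $C$, we have $C^{-1}\le c\le C$ in (7), and*
$$\mathbf P(|X_t|>1)\le Ct,\qquad\int_T^\infty\mathbf P(|X_t|\le\lambda)\frac{dt}t\le\frac{Ce^\lambda}{\log T}\quad(T\ge4,\ \lambda>0).$$

*Proof.* (1) We use the classical Hardy space description of the factorisation. Let $m(d\theta)=d\theta/(\pi(1+\theta^2))$. Map the right half-plane conformally onto the disc, sending 1 to 0. This gives an orthogonal decomposition

$$L^2(m)=H\oplus\mathbb C\oplus\overline H,$$

where $H$ consists of the boundary values $u(-i\theta)$ of those $H^2$ functions of the disc that vanish at $z=1$.

The function $\log f$ vanishes at 1, and its imaginary part is bounded by $\pi/2$. On circles centred at the origin of the disc, its real and imaginary parts therefore have the same $L^2$ norm, which is at most $\pi/2$. So $\log f(-i\theta)\in H$, with norm at most $\pi/\sqrt2$. Likewise $\log g(i\theta)\in\overline H$.

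With principal logarithms,

$$\log\Psi(\theta)=\log f(-i\theta)+\log c+\log g(i\theta)\quad\text{a.e.}$$

No multiple of $2\pi i$ appears, since the three arguments involved lie in $[-\pi/2,\pi/2]$. The terms on the right are thus the orthogonal projections of $\log\Psi$. This proves uniqueness, and also

$$\log c=\int\log|\Psi|\,dm,\qquad\|\log\Psi-\log c\|_{L^2(m)}\le\pi.\tag{8}$$

Suppose $\Psi^{(n)}\to\Psi$ pointwise. Then $\log\Psi^{(n)}\to\log\Psi$ a.e. By (8) and Chebyshev's inequality, $|\log\Psi^{(n)}-\log c_n|\le2\pi$ on a set of measure at least $3/4$, so $\log c_n$ is bounded. Hence $\log\Psi^{(n)}$ is bounded in $L^2(m)$ and converges weakly to $\log\Psi$. Orthogonal projections and evaluations at interior points are bounded linear maps, so the assertion follows.

(2) The upper bound on $c$ follows from (8) and (2). The lower bound follows from (2) and (5). In particular, $\int(\log|\Psi|)^2dm\le C$. Next,

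$$\mathbf P(|X_t|>1)\le\tfrac12\int_{-2}^2(1-\operatorname{Re}e^{-t\Psi})\,d\theta\le Ct.$$

Let $0<\delta<q=1/T$. Since $e^{-|x|}=\int e^{i\theta x}m(d\theta)$, Frullani's formula gives

$$\int_0^\infty(e^{-\delta t}-e^{-qt})\,\mathbf Ee^{-|X_t|}\frac{dt}t=\int\log\Big|\frac{q+\Psi}{\delta+\Psi}\Big|\,dm\le\int\log\Big(1+\frac q{|\Psi|}\Big)dm.$$

Where $|\Psi|\ge\sqrt q$, the last integrand is at most $\sqrt q$. Elsewhere it is at most $\log(1/|\Psi|)\le2(\log|\Psi|)^2/\log T$. The right side is therefore at most $C/\log T$. Let $\delta\downarrow0$ and restrict the left side to $t\ge T$. ∎

For $0<\beta\le1$, let $\mathcal C_\beta$ be the set of nonzero conservative generators with

$$\Psi_L(\theta)=(-i\theta)^\beta\,b(i\theta)\quad\text{for some Bernstein function }b.\tag{9}$$

By Lemma 6, these belong exactly to the processes whose ascending ladder exponent is a multiple of $\lambda^\beta$.

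**Proposition 7.** *Let $0<\beta\le1$. Then $(S_\beta)$ holds if and only if every tangent lies in $\mathcal C_\beta$. In this case, along a sequence producing the tangent (9),*

$$\frac{\hat\varphi(\lambda/r_n)}{\hat\varphi(1/r_n)}\to\frac{b(\lambda)}{b(1)},\qquad\frac{\varphi(1/r_n)\hat\varphi(1/r_n)}{h(r_n)}\to b(1).\tag{10}$$

*Proof.* The factors of $\Psi_n$ in (7) are

$$c_n=\frac{\varphi(1/r_n)\hat\varphi(1/r_n)}{h(r_n)},\qquad f_n(z)=\frac{\varphi(z/r_n)}{\varphi(1/r_n)},\qquad g_n(z)=\frac{\hat\varphi(z/r_n)}{\hat\varphi(1/r_n)}.$$

If $L^n\to L\in\mathcal C_\beta$, Lemma 6 gives $f_n(\lambda)\to\lambda^\beta$ and (10). Compactness and Theorem R now prove the "if" part.

Conversely, assume $(S_\beta)$ and let $L^n\to L$. By Theorem R, $f_n(\lambda)\to\lambda^\beta$. The functions $1/(1+f_n)$ are Laplace transforms of subprobability measures, and $1/(1+\lambda^\beta)$ is the transform of a probability measure. These measures therefore converge weakly, and so $f_n(-i\theta)\to(-i\theta)^\beta$ locally uniformly.

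By (5) and Lemma 6(2), for $0<\delta<1$,

$$k_L\le\liminf_n\Pi_n\{|x|>2/\delta\}\le\liminf_n\frac1\delta\int_{-\delta}^\delta\operatorname{Re}\Psi_n\le C\delta^\beta .$$

So $L$ is conservative and $\Psi_n\to\Psi_L$.

By Lemma 6(2), (5) and Montel's theorem, we may pass to a subsequence along which $c_n\to c>0$ and $g_n\to g$ in the open half-plane. The limit $g$ is Bernstein. For $\theta\neq0$,

$$g_n(i\theta)\to\tilde g(\theta):=\frac{\Psi_L(\theta)}{c(-i\theta)^\beta}.$$

Each $1/(1+g_n)$ is bounded by 1 and is the Poisson integral of its boundary values. By dominated convergence, $1/(1+g)$ is the Poisson integral of $1/(1+\tilde g)$. Hence $\tilde g(\theta)=g(i\theta)$ a.e. By continuity, (9) holds with $b=cg$. ∎

## 4. Recognising the tangents

Let $\mathcal D$ be the set of real functions in $C_c^\infty(0,\infty)$, extended by zero to $\mathbb R$. Write $\hat p(\theta)=\int e^{-i\theta x}p(x)dx$. For a Bernstein function $b(z)=b(0)+dz+\int(1-e^{-zy})\eta(dy)$ and $p\in\mathcal D$, Fourier inversion gives

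$$\frac1{2\pi}\int b(i\theta)\hat p(\theta)\,d\theta=b(0)p(0)+dp'(0)+\int\big(p(0)-p(-y)\big)\eta(dy)=0.\tag{11}$$

Define $v\in\mathcal T$ by $v(x)=x+x^2$ on $[-1,1]$, $v(x)=4-2x$ on $[1,2]$, and $v=0$ elsewhere. Then

$$0\le\mathcal L_rv-B(r)/r\le2\,\Pi(r,2r].\tag{12}$$

**Proposition 8.** *Let $L\neq0$ be a generator with finite part $Y$.*

1. *For $0<\beta<1$: $L\in\mathcal C_\beta$ if and only if $L_sw_\beta=0$ for all $s>0$.*
2. *$L\in\mathcal C_1$ if and only if $\Pi_L(0,\infty]=0$ and $L_s\tau\ge0$ for all $s>0$.*
3. *$Y$ is nonincreasing if and only if $\Pi_L(0,\infty)=0$ and $L_sv\le0$ for all $s>0$.*

*Proof of part 1.*

**Step 1: an identity.** We interpret $y_+^{\beta-1}$ as 0 for $y\le0$. For $p\in\mathcal D$ put

$$Ip(x)=\int_0^\infty y^{\beta-1}p(x+y)\,dy=\frac{\Gamma(\beta)}{2\pi}\int e^{i\theta x}(-i\theta)^{-\beta}\hat p(\theta)\,d\theta.$$

The second equality follows by inserting a factor $e^{-\varepsilon y}$ and letting $\varepsilon\downarrow0$.

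Since $w_\beta(x)=\beta\int_0^1(1-xy)_+^{\beta-1}dy$, the substitution $y=s/u$ gives

$$w_\beta(x/s)=\beta s\int_s^\infty(u-x)_+^{\beta-1}u^{-1-\beta}du.$$

With $\chi(s)=(s^{1+\beta}p(s))'$, it follows that $Ip(x)=\int_0^\infty\chi(s)\,w_\beta(x/s)\,ds/(\beta s)$. The functions $w_\beta(\cdot/s)^\sharp$ are uniformly bounded for $s$ in the support of χ. Applying $L$ and using (1), we obtain

$$\int_0^\infty\chi(s)\frac{L_sw_\beta}{\beta s}\,ds=L(Ip)=-\frac{\Gamma(\beta)}{2\pi}\int\Psi_L(\theta)(-i\theta)^{-\beta}\hat p(\theta)\,d\theta.\tag{13}$$

**Step 2: necessity.** If $L\in\mathcal C_\beta$, the right side of (13) vanishes by (11). As $p$ ranges over $\mathcal D$, χ ranges over all elements of $\mathcal D$ with integral zero. So the continuous function $s^{-1}L_sw_\beta$ is constant. By (3) it tends to 0 as $s\to\infty$, so it is zero.

**Step 3: sufficiency.** Suppose $L_sw_\beta=0$ for all $s$. The right side of (13) then vanishes for every $p\in\mathcal D$. Since $\mathcal D$ is invariant under translation to the right,

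$$\int\Psi_L(\theta)(-i\theta)^{-\beta}e^{-i\theta y}\hat p(\theta)\,d\theta=0\qquad(y\ge0).$$

Let $k=k_L$, let $\kappa,\hat\kappa$ be the factors of $Y$, and let $q>0$. Integrate in $y$ against the finite measure whose Laplace transform is $1/\hat\kappa(k+q,\cdot)$. By (6),

$$\int\frac{\Psi_L(\theta)}{q+\Psi_L(\theta)}\,\kappa(k+q,-i\theta)\,(-i\theta)^{-\beta}\hat p(\theta)\,d\theta=0.$$

The fraction has modulus at most 1 and tends to 1 a.e. as $q\downarrow0$. Put $f=\kappa(k,\cdot)$. By (5) and dominated convergence,

$$\int f(-i\theta)(-i\theta)^{-\beta}\hat p(\theta)\,d\theta=0\qquad(p\in\mathcal D).\tag{14}$$

The function $f(z)/z$ is the Laplace transform of a measure on $[0,\infty)$. Hence $f(z)z^{-1-\beta}$ is the Laplace transform of a locally integrable function $W\ge0$. For $\varepsilon>0$, Fourier inversion gives

$$\int_0^\infty W(x)e^{-\varepsilon x}\big(\varepsilon p(x)-p'(x)\big)dx=\frac1{2\pi}\int f(\varepsilon-i\theta)(\varepsilon-i\theta)^{-\beta}\hat p(\theta)\,d\theta .$$

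Let $\varepsilon\downarrow0$. By (14), $\int Wp'=0$ for all $p\in\mathcal D$. So $W$ equals a constant $c$ a.e., which means $f(z)=cz^\beta$.

By (6), $k=f(0)\hat\kappa(k,0)=0$ and $\Psi_L(\theta)=(-i\theta)^\beta c\,\hat\kappa(0,i\theta)$. Thus $L\in\mathcal C_\beta$.

*Proof of part 2.* Suppose $\Pi_L(0,\infty]=0$. Then $L_s\tau=A_Y(s)/s-k_L$, and $A_Y(s)$ decreases to $\mathbf EY_1\in[-\infty,\infty)$ as $s\to\infty$. So $L_s\tau\ge0$ for all $s$ exactly when $k_L=0$ and $\mathbf EY_1\ge0$. In that case, integration by parts gives (9) with $\beta=1$ and

$$b(z)=\mathbf EY_1+\tfrac12\sigma_Y^2z+\int_0^\infty(1-e^{-zy})\,\Pi_L(-\infty,-y)\,dy.$$

Conversely, let $L\in\mathcal C_1$. For $p\in\mathcal D$, (1) and (11) give

$$\int p\,d\Pi_L=Lp=\frac1{2\pi}\int b(i\theta)\,\widehat{p'}(\theta)\,d\theta=0.$$

So there are no positive jumps. Also $t\Psi_L(\theta/t)\to-i\theta b(0)$ as $t\to\infty$, so $Y_t/t\to b(0)$ in probability. The law of large numbers gives $\mathbf EY_1=b(0)\ge0$.

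*Proof of part 3.* Both conditions exclude positive jumps of $Y$, so assume there are none. Then $sL_sv=B_Y(s)$. For $s<1$,

$$B_Y(s)\ge a_Y+\sigma_Y^2/s+\int_{[-1,-s)}|x|\,\Pi_L(dx).$$

If $B_Y\le0$, let $s\downarrow0$. We find that $\sigma_Y=0$ and that $Y$ has bounded variation, with drift $d=a_Y+\int_{[-1,0)}|x|\,\Pi_L(dx)\le0$. So $Y$ is nonincreasing.

Conversely, if $Y$ is nonincreasing with drift $d\le0$, then

$$B_Y(s)=d+\int_{[-s,0)}(x+x^2/s)\,\Pi_L(dx)\le0.\qquad∎$$

The next formula is a case of Vigon's *équation amicale* [19]. We include a direct proof.

**Lemma 9.** *If $0<\beta<1$ and $L\in\mathcal C_\beta$ is given by (9), then*

$$\Pi_L(x,\infty)=\frac{\sin\pi\beta}\pi\int_0^\infty e^{-\lambda x}\lambda^{\beta-1}b(\lambda)\,d\lambda>0\qquad(x>0).$$

*Proof.* For $p\in\mathcal D$ we have $\int p\,d\Pi_L=-\frac1{2\pi}\int(-i\theta)^\beta b(i\theta)\hat p(\theta)d\theta$. Insert

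$$(-i\theta)^\beta=\frac{\sin\pi\beta}\pi\int_0^\infty\Big(1-\frac\lambda{\lambda-i\theta}\Big)\lambda^{\beta-1}d\lambda$$

and integrate first in θ. The term 1 contributes nothing, by (11). Cauchy's formula gives

$$\frac1{2\pi}\int\frac{b(i\theta)\hat p(\theta)}{\lambda-i\theta}\,d\theta=b(\lambda)\int e^{-\lambda x}p(x)\,dx.$$

So $\Pi_L$ has density $\frac{\sin\pi\beta}\pi\int_0^\infty e^{-\lambda x}\lambda^\beta b(\lambda)d\lambda$ on $(0,\infty)$. Integrating this density proves the formula. ∎

## 5. Proof of Theorem 1

**Parts 1 and 2.** Lemma 5 and Propositions 7 and 8 prove part 2. They also prove that $(S_\beta)$ is equivalent to $D_\beta=o(h)$ for $0<\beta<1$.

Under these equivalent conditions, every tangent has $\Pi_L(1,\infty)>0$ by Lemma 9. Compactness then gives $\liminf\overline\Pi^+(r)/h(r)>0$. Since $\overline\Pi^+\le h$ always holds, part 1 follows.

**Part 3.** By (12), Lemma 5 and Proposition 8(3), the stated condition holds if and only if every tangent has a nonincreasing finite part. We show that this is equivalent to $(S_0)$. Tangents may now have mass at infinity, so we must control cancellations between large jumps.

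Let $L^n\to L$ be a tangent with finite part $Y$. By a change of time,

$$\int_0^\infty\mathbf P(r_n<\xi_t\le\lambda r_n)\frac{dt}t=\int_0^\infty\mathbf P(1<\xi^n_t\le\lambda)\frac{dt}t.\tag{15}$$

Choose $K>1$ with $\Pi_L\{-K,K\}=0$. Obtain $X^n$ from $\xi^n$, and $X$ from $Y$, by deleting the jumps of modulus greater than $K$. The generators of $X^n$ converge to that of $X$, and all are conservative. So $X_t^n\to X_t$ in law.

*Suppose $(S_0)$ holds.* The deleted jumps are independent of $X^n$ and occur at rate at most 1. Therefore

$$\mathbf P(1<\xi^n_t\le\lambda)\ge e^{-t}\,\mathbf P(1<X^n_t<\lambda).$$

Apply (15) and Fatou's lemma, and let $\lambda\to\infty$. This gives $\mathbf P(X_t>1)=0$ for a.e. $t$, and hence for all $t$ by stochastic continuity. If $\mathbf P(X_t>0)>0$ for some $t$, then $\mathbf P(X_{jt}>1)>0$ for large integers $j$, a contradiction. So $X$ is nonincreasing. Since $K$ can be arbitrarily large, $Y$ is nonincreasing.

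*Suppose the stated condition holds.* Fix $\lambda>1$ and take $K>\lambda$. By the Mecke formula for the Poisson process of jumps, the probability that $\xi_t^n\in(1,\lambda]$ and that a jump larger than $K$ occurs by time $t$ is at most

$$t\int_{(K,\infty)}\mathbf P(1<\xi_t^n+x\le\lambda)\,\Pi_n(dx)\le t\varepsilon_n,\qquad\varepsilon_n:=\sup_{s\ge K}\Pi_n(s,2s].$$

Indeed, for each value of $\xi^n_t$, the admissible $x$ lie in an interval $(s,s+\lambda]$ with $s\ge K$. If no such jump occurs, then $\xi^n_t\le X_t^n$. Hence

$$\mathbf P(1<\xi_t^n\le\lambda)\le\mathbf P(X_t^n\ge1)+t\varepsilon_n.\tag{16}$$

The first term tends to 0 because $X$ is nonincreasing.

By (3), $h(u)\le2h(r_n)$ for $u\ge r_n$. If ω=∞, this gives

$$\varepsilon_n\le2\sup_{u\ge r_n}\frac{\Pi(u,2u]}{h(u)}\to0.$$

If ω=0, then for every $\delta>0$,

$$\varepsilon_n\le2\sup_{u\le\delta}\frac{\Pi(u,2u]}{h(u)}+\frac{\overline\Pi^+(\delta)}{h(r_n)},$$

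and (4) again gives $\varepsilon_n\to0$.

So the left side of (16) tends to 0 for each $t$. Lemma 6(2) controls the integral in (15) near $t=0$ and near $t=\infty$, uniformly in $n$. Hence (15) tends to 0. Every sequence $r_n\to\omega$ has a subsequence producing a tangent, so $(S_0)$ holds. ∎

## 6. Proof of Theorem 2

A process $Y$ with generator in $\mathcal C_\beta$ has an unbounded ladder exponent, so it is not compound Poisson. Its resolvent measures therefore have no atoms [1, Chapter I]. In particular, $\mathbf P(Y_t=0)=0$ for a.e. $t$.

**Lemma 10.** *Let $Y$ be a nonzero Lévy process with exponent (9), where $0<\beta\le1$. If $\mathbf P(Y_t>0)=\rho$ for a.e. $t$, then $\beta/(1+\beta)\le\rho\le1$ and $b(\lambda)=b(1)\lambda^{\beta/\rho-\beta}$.*

*Proof.* Put $\Phi(\lambda)=\lambda^\beta b(\lambda)$. Since $b$ is positive, nondecreasing and concave, $\beta\le\lambda\Phi'/\Phi\le1+\beta$. So Φ is an increasing bijection of $(0,\infty)$, and

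$$\mu(u)=\frac{u\,(\Phi^{-1})'(u)}{\Phi^{-1}(u)}$$

is continuous with values in $[1/(1+\beta),1/\beta]$. It suffices to prove that $\mu\equiv\rho/\beta$.

Let $e_q$ be an independent exponential time of rate $q$. By assumption, $\mathbf P(Y_{e_q}>0)=\rho$ for all $q>0$.

Suppose $\beta=1$. Then $Y$ has no positive jumps and has Laplace exponent Φ. Its $q$-resolvent has density $(\Phi^{-1})'(q)e^{-\Phi^{-1}(q)x}$ on $(0,\infty)$; see [12, Corollary 8.9], the case of a pure drift being immediate. Hence $\rho=\mu(q)$ for all $q$.

Now suppose $\beta<1$. We rotate a contour, a familiar device in Wiener–Hopf theory (see, for example, [11]). On the closed first quadrant define

$$Q(z)=\frac q{q+e^{-i\pi\beta}\Phi(z)}.$$

By (5), the argument of $e^{-i\pi\beta}\Phi(z)$ lies in $[-\pi(1+\beta)/2,\ \pi(1-\beta)/2]$. So $Q$ is bounded and continuous, and it is holomorphic in the interior. We have $Q(0)=1$. Since $|b(z)|\ge b(\operatorname{Re}z)$, we also have $Q(Re^{i\phi})\to0$ as $R\to\infty$ for $0\le\phi<\pi/2$.

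Apply Cauchy's theorem to $Q(z)/z$ on a quarter annulus and take imaginary parts. As $\varepsilon\to0$ and $R\to\infty$,

$$\int_\varepsilon^R\operatorname{Im}Q(i\theta)\frac{d\theta}\theta=\int_\varepsilon^R\operatorname{Im}Q(\lambda)\frac{d\lambda}\lambda-\frac\pi2+o(1).$$

For $\theta>0$, $Q(i\theta)$ is the characteristic function of $Y_{e_q}$, which has no atom at 0. The Gil-Pelaez inversion formula and the substitution $u=\Phi(\lambda)$ give

$$\rho=\frac12+\frac1\pi\int_0^\infty\operatorname{Im}Q(i\theta)\frac{d\theta}\theta=\frac1\pi\int_0^\infty\operatorname{Im}Q(\lambda)\frac{d\lambda}\lambda=\int_0^\infty N(u/q)\,\mu(u)\frac{du}u,$$

where

$$N(u)=\frac{\sin\pi\beta}\pi\,\frac u{1+2u\cos\pi\beta+u^2}.$$

The classical integral

$$\int_0^\infty N(u)\,u^{is}\frac{du}u=\frac{\sinh\pi\beta s}{\sinh\pi s}$$

equals β at $s=0$ and has no real zero. Thus the bounded function $\mu-\rho/\beta$ is annihilated by all dilates of $N$. By Wiener's theorem these dilates span a dense subspace of $L^1(du/u)$. Hence $\mu\equiv\rho/\beta$. ∎

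*Proof of Theorem 2.* By Proposition 7, every tangent has the form (9). By (10), compactness and Theorem R applied to $-\xi$, condition (b) with index $\hat\beta$ is equivalent to

* (b′) every tangent has $b(\lambda)=b(1)\lambda^{\hat\beta}$.

**(a) ⇒ (b′).** Let $Y$ be the process of a tangent. Then $\mathbf P(\xi^n_t>0)\to\mathbf P(Y_t>0)$ for a.e. $t$. By (4) and Spitzer's condition, for every $T>0$,

$$\int_0^T\mathbf P(Y_t>0)\,dt=\lim_nh(r_n)\int_0^{T/h(r_n)}\mathbf P(\xi_s>0)\,ds=\rho T.$$

Lemma 10 gives (b′) with $\hat\beta=\beta/\rho-\beta\in[0,1]$.

**(b′) ⇒ (c).** Put $c(r)=\varphi(1/r)\hat\varphi(1/r)$. By (10) and compactness,

$$\Psi(\theta/r)/c(r)\to(-i\theta)^\beta(i\theta)^{\hat\beta}.$$

The limit is a nonzero strictly stable exponent of index $\alpha=\beta+\hat\beta$. The function $c$ is continuous, monotone and regularly varying at ω with index $-\alpha<0$. So for $t$ near ω we can choose $r(t)\to\omega$ with $t\,c(r(t))=1$. This proves (c).

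**(c) ⇒ (a).** A nonzero strictly stable law has no atom at 0, so $\mathbf P(\xi_t>0)$ converges.

**(b′) ⇔ (d) when β<1.** By Lemma 9, along any sequence producing a tangent $L$,

$$\frac{\overline\Pi^+(xr_n)}{\overline\Pi^+(r_n)}\to\frac{\Pi_L(x,\infty)}{\Pi_L(1,\infty)}\qquad(x>0).$$

So (d) holds with index $-\alpha$ exactly when every tangent has $\Pi_L(x,\infty)$ proportional to $x^{-\alpha}$. This forces $\alpha>0$. By Lemma 9 and uniqueness of Laplace transforms, it is equivalent to (b′) with $\hat\beta=\alpha-\beta$. ∎

## 7. Proofs of the corollaries

*Proof of Corollary 3.* Define

$$j(r)=\begin{cases}\overline\Pi^+(r),&0<\beta<1,\\ U(r)/r^2+A(r)/r,&\beta=1,\\ U(r)/r^2-B(r)/r,&\beta=0.\end{cases}$$

This quantity is additive over independent sums. Since $|A-B|\le U/r$, we always have $j\le2h$.

Under $(S_\beta)$, Theorem 1 gives $h=O(j)$. For $\beta=1$ this uses $h=j+2A_-/r$, and for $\beta=0$ it uses $h\le2j+4B_+/r$.

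For the two processes ξ and η, it follows that $h_\xi+h_\eta=O(h_{\xi+\eta})$. In particular, the sum satisfies the standing assumption, by (4) and because $h$ is bounded for compound Poisson processes. Each of

$$|D_\beta(r)|,\qquad\overline\Pi^+(r)+A(r)_-/r,\qquad\Pi(r,2r]+B(r)_+/r$$

is subadditive over independent sums. So the relevant one is $o(h_{\xi+\eta})$ for the sum, and Theorem 1 applies. ∎

*Proof of Corollary 4.* We have $\mathbf P(|X|>r)\le h(r)\le2\,\mathbf E\min(1,|X|/r)$, so $h(r)\asymp r^{-\alpha}$.

Let $L^n\to L$ be a tangent. The rescaled tails $F^n_\pm(x)=F_\pm(r_nx)/h(r_n)$ are at most $Cx^{-\alpha}$ for all $x>0$. Hence $L$ is conservative, and $F^n_\pm$ converge to the tails $T_\pm$ of $\Pi_L$ at their continuity points.

For $f=Ip$ with $p\in\mathcal D$,

$$L^nf=\int_0^\infty\big(f'(x)F_+^n(x)-f'(-x)F_-^n(x)\big)dx.$$

Here $f'=I(p')$ is bounded and integrable. Dominated convergence and Fubini's theorem give $L(Ip)=\int p'(u)R(u)\,du$, where

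$$R(u)=\int_0^u(u-x)^{\beta-1}T_+(x)\,dx-\int_0^\infty(u+y)^{\beta-1}T_-(y)\,dy=O(u^{\beta-\alpha}).$$

The proof of Proposition 8(1) shows that $L\in\mathcal C_\beta$ if and only if $L(Ip)=0$ for all $p\in\mathcal D$. This says that $R$ is a.e. constant. Since $\beta<\alpha$, the constant must be 0.

The beta integral

$$(u+y)^{\beta-1}=\frac{\sin\pi\beta}\pi\int_0^u(u-x)^{\beta-1}\frac{(y/x)^\beta}{x+y}\,dx$$

shows that

$$R(u)=\int_0^u(u-x)^{\beta-1}\big(T_+(x)-\mathcal ST_-(x)\big)dx.$$

Taking Laplace transforms, we see that $L\in\mathcal C_\beta$ if and only if $T_+=\mathcal ST_-$ a.e. Equality then holds everywhere, because $T_+$ is monotone and $\mathcal ST_-$ is continuous.

By dominated convergence, $\mathcal SF^n_-\to\mathcal ST_-$ pointwise. Proposition 7 and compactness now show that $(S_\beta)$ is equivalent to $F_+(r)-\mathcal SF_-(r)=o(r^{-\alpha})$.

Finally, monotonicity gives $\mathcal SF_-\ge cF_-$ for some $c>0$, so $F_++\mathcal SF_-\asymp r^{-\alpha}$. The last condition is therefore equivalent to $F_+\sim\mathcal SF_-$. ∎

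**Example.** Fix $0<\beta<\alpha<1$. Take the St Petersburg-type left tail

$$F_-(x)=\tfrac12\min\big(1,2^{-\alpha\lfloor\log_2x\rfloor}\big),$$

and put $F_+=\min(\tfrac12,\mathcal SF_-)$. By Corollary 4, the walk satisfies $(S_\beta)$. Its left tail is comparable to $\mathbf P(|X|>x)$ but is not regularly varying, so the walk is in no stable domain of attraction. By Theorem 2, it fails Spitzer's condition. Thus it obeys the arcsine law in space but not the arcsine law in time.
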